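\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\redu}{\mathrm{red}}
\numberwithin{equation}{section}

\begin{document}
\title[Rational fixed points and Oliver groups]{Finite group actions, rational fixed points and Oliver groups}
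\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a henselian discretely valued field of characteristic zero with algebraically closed residue field $k$. Esnault and Nicaise proved that every action of a finite $\ell$-group on $\A^n_K$ fixes a rational point, if $\ell$ is invertible in $k$. We determine all finite groups of order invertible in $k$ that have this property. If $k$ has characteristic zero, they are the extensions of one group of prime power order by another. If $k$ has positive characteristic, they are the groups of prime power order. We solve the same problem over finite fields, and we show that only groups of prime power order can occur over $p$-adic fields. The main tool is a criterion for a polynomial to become a coordinate after a split quadratic form is added to it.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group and $F$ a field. We say that $G$ has the {\em fixed point property} over $F$ if, for every $n$, every action of $G$ on the $F$-variety $\A^n_F$ fixes an $F$-rational point. Serre \cite{serre} asked whether $\ell$-groups have this property when the prime $\ell$ is invertible in $F$, and he proved that they do if $F$ is finite or algebraically closed. Esnault and Nicaise \cite[5.17 and 5.18]{EN} proved it for a henselian discretely valued field $K$ of characteristic zero whose residue field $k$ is either algebraically closed of characteristic different from $\ell$, or finite of cardinality $q\equiv 1\bmod \ell$ (see also \cite{bultot}). Haution \cite{haution} treated further classes of fields. He also showed that, in characteristic zero, the fixed locus of any finite cyclic group carries a zero-cycle of degree one.

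In this paper we determine how far the theorem of Esnault and Nicaise extends beyond $\ell$-groups. Assume that $k$ is algebraically closed and that $|G|$ is invertible in $k$. Our main theorem (\ref{thm-main}) says the following. {\em If $k$ has characteristic zero, then $G$ has the fixed point property over $K$ if and only if it has a normal subgroup whose order and index are both prime powers. If $k$ has positive characteristic, then $G$ has the fixed point property over $K$ if and only if $|G|$ is a prime power.} For instance, over $\C((t))$ every automorphism of order $6$ of an affine space fixes a rational point, but some automorphism of order $30$ does not. Over the maximal unramified extension of $\Q_5$, the property already fails in order $6$. If $k$ is finite, we show that the fixed point property forces $|G|$ to be a prime power. We also classify the groups with the fixed point property over a finite field, among those of order prime to the characteristic (\ref{thm-finite}), and over fields of iterated complex Laurent series (\ref{thm-higher}).

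The existence of fixed points follows quickly from the methods of \cite{serre} and \cite{EN}. Most of the paper is devoted to the converse. A rational fixed point is a point fixed by $G$ and by the Galois group together. This suggests a comparison with Oliver's description \cite{oliver} of the groups that act on a disk without fixed points; over $\C$, such comparisons go back to Petrie and Randall \cite{PR}. We prove in Theorem \ref{thm-crit} that, given enough roots of unity, the fixed point property fails whenever $|G|$ is not a prime power and $G\times\Gamma$ is an Oliver group for some Galois group $\Gamma$ over $F$. The group $G$ itself need not be an Oliver group, and it may be cyclic.

To produce the actions, we have to recognize affine spaces over $F$ itself. We work with schemes equipped with a function, as in the theory of motivic exponential sums \cite{CL}. In Section \ref{sec-stable} we show that cutting and pasting such objects can certify that a polynomial is stably a coordinate. In Section \ref{sec-simp} we apply this to Galois twists of acyclic simplicial complexes. In Section \ref{sec-G} we show that a fixed locus can be prescribed once a class in a Grothendieck ring vanishes. The formal parts of these two sections imitate Balmer's prime ideals \cite{balmer} and Thomason's description of dense subcategories \cite{thomason}. For other constructions of stably affine spaces, and their analogy with handle cancellation, see \cite{ADWW}.

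When the residue characteristic divides $|G|$ we obtain only a necessary condition. The cases that we leave undecided are listed in Section \ref{sec-open}.

\section{Preliminaries and notations}
\subsection{Notations}
We fix a field $F$. Schemes are of finite type over $F$ and need not be reduced. A polynomial is a {\em coordinate} if it is a component of an automorphism of affine space. We count $1$ as a prime power.

We say that $F$ satisfies $(R_d)$ if it contains a primitive $d$-th root of unity that is a square in $F$. This condition passes to divisors of $d$ and to extensions of $F$. It implies that $d$ is invertible in $F$. Conversely, if $d$ is invertible, it holds over a finite separable extension of $F$.

A {\em pair} is a quasi-affine scheme $Z$ with a regular function $g$, its {\em potential}. Morphisms of pairs preserve the potentials. A subscheme carries the restricted potential, and a product carries the sum of the potentials. A scheme for which no potential is specified carries the potential $0$. We put
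$$\one=\Spec F,\qquad I=(\A^1,x),\qquad \Sigma=(\Gm,x).$$
A pair is {\em elementary} if it is isomorphic to $A\times I$ for some pair $A$. For example, $(A\times\A^1,a+ex)$ is elementary if $a\in\cO(A)$ and $e\in \cO(A)^\times$. A {\em triple} $(Z_0,Z,U)$ consists of a pair $Z$, a closed subscheme $Z_0$ and its complement $U$. It is {\em principal} if $Z$ is affine and $Z_0$ is defined by one equation.

\subsection{Group actions}\label{subsec-group}
Let $G$ be a finite group of order invertible in $F$, acting on an affine scheme $\Omega$. We have a $G$-stable decomposition $\cO(\Omega)=\cO(\Omega)^G\oplus\cO'$, and the ideal of the fixed scheme $\Omega^G$ is
\begin{equation}\label{eq-ideal}
\mathfrak a=\cO(\Omega)\cdot\cO'=\cO'+\cO'\cdot\cO'.
\end{equation}
Thus $\Omega^G$ is the zero scheme of an equivariant morphism $\sigma:\Omega\to V$, where $V$ is a representation with $V^G=0$. We call $\sigma$ a {\em defining map}. Every function on $\Omega^G$ extends to an invariant function on $\Omega$. If $\Omega$ is smooth, so is $\Omega^G$ \cite[2.1]{EN}.

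\begin{lemma}\label{lemm-weil}
If a finite group has the fixed point property over $F$, then it has it over every finite separable extension $F'$ of $F$.
\end{lemma}
\begin{proof}
The Weil restriction of $\A^n_{F'}$ is an affine space over $F$, and its set of rational points is $\A^n(F')$.
\end{proof}

A finite group is an {\em Oliver group} if it has no normal subgroup of prime power index that is an extension of a cyclic group by a normal subgroup of prime power order. An action on a simplicial complex is {\em admissible} if the stabilizer of each simplex fixes its vertices.

\begin{theorem}[Oliver \cite{oliver}, Theorem 7]\label{thm-oliver}
Every Oliver group has an admissible action without fixed points on a finite contractible simplicial complex.
\end{theorem}
Oliver constructs a smooth action on a disk; one triangulates it \cite{illman} and subdivides barycentrically.

\subsection{Pinching}\label{subsec-pinch}
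Let $A$ be a closed subscheme of an affine pair $Z$, and let $\rho:A\to B$ be a finite morphism of affine pairs. Following \cite{ferrand}, we put
$$Z\cup_\rho B=\Spec\big(\cO(Z)\times_{\cO(A)}\cO(B)\big).$$
The morphism $Z\sqcup B\to Z\cup_\rho B$ is finite, so that $Z\cup_\rho B$ is of finite type by the Artin--Tate lemma. Its ring is an extension of $\cO(B)$ by the ideal of $A$, and we have a triple $(B,Z\cup_\rho B,Z\setminus A)$. If $Z'\subset Z$ and $B'\subset B$ are closed and $\rho$ maps $A\cap Z'$ to $B'$, it follows that $Z'\cup_\rho B'$ is a closed subscheme of $Z\cup_\rho B$.

If the data are given over a base scheme, pinching commutes with flat base change, and with any base change when $A$ is flat over the base. In particular, the construction extends to data that are affine over a quasi-affine base, and the result is again quasi-affine.

\section{Stable equivalence}\label{sec-stable}
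\begin{definition}
{\em Stable equivalence}, denoted by $\sim$, is the equivalence relation on polynomials over $F$ generated by three operations: composing with an automorphism of affine space, adjoining an unused variable, and replacing $h$ by $h+uv$, where $u$ and $v$ are new variables.
\end{definition}

Let $(Z,g)$ be an affine pair. Write $Z=\{f_1=\cdots=f_r=0\}\subset\A^n$ and lift $g$ to $\A^n$. We call the polynomial $g+\sum y_if_i$ on $\A^{n+r}$ a {\em presentation} of $Z$. Any two presentations are stably equivalent. Indeed, a change of the lift or the addition of a redundant equation is undone by a triangular substitution in the $y_i$. Adding a coordinate $z$ with an equation $z-\varphi$ adds the term $y(z-\varphi)$, which is the third operation. Two embeddings of $Z$ can be compared through their product.

Hence $\sim$ is defined on affine pairs. It is compatible with products, and for all functions $f_i$ on $Z$ we have
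\begin{equation}\label{eq-red}
\Big(Z\times\A^r,\ g+\sum y_if_i\Big)\sim\big(\{f_1=\cdots=f_r=0\},\ g\big).
\end{equation}
In particular, $Z\times\A^1\sim Z$.

We extend $\sim$ to all pairs by Jouanolou's device \cite{jouanolou}. For functions $u_1,\ldots,u_m$ without common zero on a pair $Z$, put
$$J(Z)=\Big\{\sum u_ib_i=1\Big\}\subset Z\times\A^m.$$
If $Z$ is affine, then $J(Z)\times\A^1\cong Z\times\A^m$, so that $J(Z)\sim Z$. In general we can choose the $u_i$ so that the sets $\{u_i\neq0\}$ are affine. Then $J(Z)$ is affine, and we define the class of $Z$ to be that of $J(Z)$. Taking fiber products over $Z$, we see that this class is well defined, and that $J(Z)\sim Z$ for every choice of the $u_i$.

A pair is {\em null} if it is equivalent to $\emptyset$. The empty pair has the presentation $y$. Thus $(\A^n,h)$ is null if and only if, for all large $m$, the polynomial $h+\sum_{i=1}^m u_iv_i$ becomes a coordinate after adjoining $m$ unused variables. The product of a null pair with any pair is null. In particular, elementary pairs are null.

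\begin{lemma}\label{lemm-closed}
If $(Z_0,Z,U)$ is a triple and $Z_0$ is null, then $Z\sim U$.
\end{lemma}
\begin{proof}
Pulling back to $J(Z)$, we may assume that $Z$ is affine. Let $h$ be a presentation of $Z$, and let $u_1,\ldots,u_m$ be polynomials that define $Z_0$ in $Z$. Then $h_0=h+\sum v_iu_i$ presents $Z_0$. After stabilizing $h$, we can choose coordinates $x_1,\ldots,x_n$ on the domain of $h_0$ such that $h_0=x_1$. The $v_i$ are polynomials in these coordinates. Put
$$H=x_1+\sum\lambda_iv_i,\qquad H'=x_1-y+\sum\lambda_i(v_i-yb_i).$$
By \eqref{eq-red} we have $H\sim h$ and $H'\sim h+y(\sum u_ib_i-1)$. The last polynomial presents $J(U)$, so it suffices to show that $H\sim H'$.

Adjoin an unused variable $\beta$ to $H'$ and substitute $x_1+(\beta+1)y$ for $x_1$. This changes $v_i$ into $v_i+yc_i$ with $c_i\in F[x,y,\beta]$. Next substitute $b_i+c_i$ for $b_i$. The result is $H+y(\beta-\sum\lambda_ib_i)$, and a translation of $\beta$ turns it into $H+y\beta$.
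\end{proof}

\begin{definition}
We denote by $\cN$ the class of pairs $Z$ such that $Z\times\Sigma^n$ is null for some $n\geq0$. An {\em ideal} is a class of pairs that contains $\cN$, is stable under isomorphisms and under products with arbitrary pairs, and contains the third member of a triple whenever it contains two of them.
\end{definition}

\begin{prop}\label{prop-ideal}
The class $\cN$ is an ideal.
\end{prop}
\begin{proof}
Let $(Z_0,Z,U)$ be a triple with two members in $\cN$. Multiplying by a power of $\Sigma$, we may assume that they are null. If $Z_0$ is one of them, we apply Lemma \ref{lemm-closed}. Otherwise, let $Z'\subset Z\times I$ be defined by the product of $x$ and the ideal of $Z_0$. We have triples
\begin{equation}\label{eq-cone}
(Z_0\times I,\ Z',\ U),\qquad (Z,\ Z',\ Z_0\times\Sigma).
\end{equation}
Lemma \ref{lemm-closed} gives $U\sim Z'\sim Z_0\times\Sigma$, so that $Z_0\in\cN$.
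\end{proof}

An ideal contains $Z$ if and only if it contains $Z_\redu$, and if and only if it contains $Z\times\Sigma$. This is shown by the triples $(Z_\redu,Z,\emptyset)$ and $(Z,Z\times I,Z\times\Sigma)$.

\begin{lemma}\label{lemm-res}
Let $L$ be a finite extension of $F$. An affine pair that belongs to $\cN$ over $L$ also belongs to $\cN$ when it is viewed as a pair over $F$.
\end{lemma}
\begin{proof}
By \eqref{eq-red}, the class over $F$ does not change if we pass to a presentation over $L$, or apply one of the three operations over $L$.
\end{proof}

The next theorem is the source of all our affine spaces.

\begin{theorem}\label{thm-coord}
Let $h$ be a polynomial without critical points. If $(\A^n,h)$ belongs to $\cN$, then it is null.
\end{theorem}
\begin{proof}
Put $D=(\Spec F[x]/(x^2),x)$, and write $Z\approx Z'$ if $Z\times D\sim Z'\times D$. The pair $D$ is presented by Broughton's polynomial $x+x^2y$ \cite{broughton}, which has no critical points.

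\textit{Step 1: nilpotents.} Let $B=(\A^n,h)$ be any polynomial without critical points, and choose a vector field $\xi$ with $\xi h=1$. Let $T$ be an affine pair and $a$ a function on $T$ with $a^2=0$. The automorphism $z\mapsto z+a\xi(z)$ of the scheme $T\times \A^n$ shows that adding $a$ to the potential of $T\times B$ does not change its isomorphism class.

We first take $T=D\times\A^1$ and $a=x(w-1)$, where $w$ is the coordinate on $\A^1$. By \eqref{eq-red} we find that
\begin{equation}\label{eq-D}
B\times D\sim B.
\end{equation}
Next let $B$ be Broughton's polynomial, let $e$ be a function with $e^2=0$ on an affine pair $Z$, and take $T=Z\times\A^1$ and $a=we$. We find that $Z\approx\{e=0\}$. By induction, $Z\approx Z_\redu$.

\textit{Step 2: if $(Z_0,Z,U)$ is principal and $U$ is elementary, then $Z\approx Z_0$.} We may assume that $Z$ is reduced. Write $Z_0=\{u=0\}$ and $U=A\times I$. Since $A$ is reduced, the unit $u$ of $\cO(U)$ lies in $\cO(A)$. Consider the automorphisms $x\mapsto x\pm u^my$ of $U\times\A^1$. If $m$ is large, they change each member of a finite set of generators of $\cO(Z)$ by an element of $u\cO(Z)[y]$. Together with the identity of $\cO(Z_0)[y]$, they therefore preserve the subring $\cO(Z)[y]$ of $\cO(U)[y]\times\cO(Z_0)[y]$. Hence
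$$Z\times\A^1\cong(Z\times\A^1,g+u^my)\sim\{u^m=0\}\approx Z_0.$$

\textit{Step 3: if $Z$ and $U$ are affine and $U$ is elementary, then $Z\approx Z_0$.} Let $u_1,\ldots,u_m$ define $Z_0$, and put $b=\sum u_iw_i$ on $Z\times\A^m$. The open set $\{b\neq0\}$ is $\Gm\times J(U)$, and its product with $\A^1$ is elementary. By Step 2 we get $Z\approx\{b=0\}$.

Let $T\subset Z\times\A^m\times\A^1$ be defined by the equations $u_i(b-t)=0$. Its fiber $T_c$ at $t=c\in F$ is equivalent to $(T\times\A^1,g+\nu(t-c))$. From this pair we remove, one after the other, the principal open sets
$$\{\nu u_1\neq0\},\quad\ldots,\quad\{\nu u_m\neq0\},\quad\{\nu\neq0\}.$$
On the $i$-th of them we have $t=b$, so that it is elementary in the variable $w_i$. The last one is elementary in the variable $t$. What remains is $T$. Thus $T_0\approx T\approx T_1$, by Step 2. Now $T_0$ has the same support as $\{b=0\}$, while $T_1=(Z_0\times\A^m)\sqcup J(U)$ is equivalent to $Z_0$ by Lemma \ref{lemm-closed}.

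\textit{Step 4: if $Z$ is affine and $Z\times\Sigma$ is null, then $Z\times D$ is null.} Let $Q$ be the affine variety of idempotent $2\times2$ matrices of rank one. Let $W$ be the affine variety of all $(x,e,(y,y'))\in\A^1\times Q\times\A^2$ such that $(y,y')$ lies in the image of $e$. We give it the potential $x-y+xy'$. By \eqref{eq-red}, applied to the variable $x$, the pair $W$ is equivalent to the variety of all $(e,y)$ such that $e$ is a projector onto the line through $(y,-1)$, with potential $-y$. This is an affine plane on which $y$ is a coordinate. So $W$ is null.

Let $W_0\subset W$ be the locus where the image of $e$ is the line $y=0$. It is $\A^3$ with potential $x(1+y')$, so that $W_0\sim\one$. On $W\setminus W_0$ the image of $e$ is spanned by a vector $(1,b)$. Thus $W\setminus W_0$ is $\A^4$ with potential $x+y(xb-1)$, which presents $\Sigma$ up to an unused variable.

By assumption, we can stabilize a presentation of $Z$ to a polynomial $Z_1$ such that the potential of $Z_1\times(W\setminus W_0)$ is a coordinate. This pair is then elementary, and Step 3 gives
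$$Z\sim Z_1\times W_0\approx Z_1\times W\sim\emptyset.$$

Finally, let $B=(\A^n,h)$ be as in the statement, with $B\times\Sigma^m$ null. Applying Step 4 $m$ times, we find that $B\times D^m$ is null. By \eqref{eq-D}, so is $B$.
\end{proof}

\section{Simplicial complexes}\label{sec-simp}
\begin{definition}
An ideal $\cP$ is {\em prime} if it contains neither $\A^1$ nor $\one\sqcup\Sigma$, and if $A\times B\in\cP$ implies that $A\in\cP$ or $B\in\cP$.
\end{definition}

\begin{lemma}\label{lemm-nil}
If $Z$ lies in every prime ideal, then some positive power of $T=Z\times\A^1\times(\one\sqcup\Sigma)$ lies in $\cN$.
\end{lemma}
\begin{proof}
Otherwise there is an ideal $\cP$ that is maximal among those containing no positive power of $T$. It contains no factor of $T$. Suppose that $A\times B\in\cP$ with $A,B\notin\cP$. The ideal $\{C\,|\,C\times B\in\cP\}$ is strictly larger than $\cP$, so it contains a power $T^m$. Then the ideal $\{C\,|\,C\times T^m\in\cP\}$ contains $B$, and hence a power of $T$. This is impossible. So $\cP$ is a prime ideal that does not contain $Z$.
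\end{proof}

When an ideal $\cP$ is given, we write $Z\equiv Z'$ if it contains both or neither of $Z$ and $Z'$.

\begin{lemma}\label{lemm-moves}
Let $\cP$ be an ideal.
\begin{enumerate}
\item Let $\phi:Z\to Z'$ be a finite morphism of pairs that is an isomorphism over the complement of a closed subscheme $B$. Assume that a closed subscheme $B'$ of $\phi^{-1}(B)$ maps isomorphically onto $B$, and that $\phi^{-1}(B)\setminus B'\in\cP$. Then $Z\equiv Z'$.
\item Assume that $\cP$ is prime. Let $(T',T,T'')$ be a triple and $t:T\to\A^1$ a function. Assume that each of $T'$ and $T''$ is isomorphic, over $\A^1$, to the product of a pair with $\A^1$. Then the fibers of $t$ satisfy $T_0\equiv T_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $C=(Z\times I)\cup_\phi Z'$, where we pinch along $Z\times\{0\}$. This is the spectrum of $\cO_{Z'}\oplus x\,\phi_*\cO_Z[x]$. The part of $C$ over $Z'\setminus B$ is $(Z'\setminus B)\times I$. The part over $B$ contains $B\times I$ as a closed subscheme, with complement $(\phi^{-1}(B)\setminus B')\times\Sigma$. So $C\in\cP$, and we conclude by the triple $(Z',C,Z\times\Sigma)$.

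(2) Consider $(T\times\A^1,g+\nu(t-c))$ for $c\in F$. The open set $\{t\neq c\}$ is elementary, with complement $T_c\times\A^1$. The open set $\{\nu\neq0\}$ consists of two elementary pieces, and its complement is $T$. Hence $T_c\equiv T_c\times\A^1\equiv T$.
\end{proof}

Let $\Delta$ be a finite simplicial complex; the empty set counts as a simplex. In the affine space with one coordinate $x_v$ for each vertex $v$, let $Z(\Delta)$ be the reduced union of the coordinate subspaces spanned by the simplices (the Stanley--Reisner scheme). We give it the potential $\sum x_v$. A simplex with $j$ vertices contributes a stratum $\Sigma^j$. For the join of two complexes we have $Z(\Delta*\Delta')=Z(\Delta)\times Z(\Delta')$.

\begin{lemma}\label{lemm-acyclic}
If $\Delta$ is acyclic, then $Z(\Delta)\in\cN$. If an inclusion $\Delta'\subset\Delta$ is a homotopy equivalence, then $Z(\Delta)\setminus Z(\Delta')\in\cN$.
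\end{lemma}
\begin{proof}
A point gives the pair $I$, and an elementary collapse removes an open subscheme of the form $\Sigma^j\times I$. By Whitehead's theorem \cite{whitehead}, a contractible complex is related to a point by elementary collapses and their inverses. This proves the first statement if $\Delta$ is contractible. If $\Delta$ is acyclic, its suspension is contractible, and removing one of the two cones leaves $Z(\Delta)\times\Sigma$. For the second statement, attach to $\Delta$ a cone over $\Delta'$, and remove this cone from the resulting contractible complex.
\end{proof}

For a monic polynomial $f\in F[z]$ of positive degree, let $Y(f)$ be the Danielewski surface $\{f(z)=xw\}$, with potential $x$. We denote by $M(f)$ the result of pinching $Y(f)$ along the finite morphism $w:\{x=0\}\to\A^1$. There is a triple $(\A^1,M(f),\Sigma\times\A^1)$, in which the first line has coordinate $w$ and the second one has coordinate $z$.

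\begin{lemma}\label{lemm-M}
Let $\cP$ be a prime ideal. If $f_0$ and $f_1$ have the same degree, then $M(f_0)\equiv M(f_1)$. If $\Spec F[z]/(f)\in\cP$, then $M(f)\notin\cP$.
\end{lemma}
\begin{proof}
For the first statement, apply Lemma \ref{lemm-moves}(2) to the family $M((1-t)f_0+tf_1)$. For the second, apply Lemma \ref{lemm-moves}(1) to $Y(f)\sqcup\A^1\to M(f)$. This gives
$$M(f)\equiv Y(f)\sqcup\A^1\equiv(\Sigma\sqcup\one)\times\A^1,$$
and the last pair is not in $\cP$.
\end{proof}

For $d\geq2$, let a cyclic group $C$ of order $d$ act faithfully by rotations on a disk $\Delta_d$ with boundary $\partial$. Let $\Pi_d$ be obtained by identifying the points of each orbit in $\partial$. We fix an invariant triangulation so fine that $\Pi_d$ inherits a triangulation and that $\Delta_d\to\Pi_d$ is injective on the closed star of every vertex. The only non-zero reduced homology group of $\Pi_d$ is $H_1=\Z/d$.

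The following proposition compares the degree of a polynomial with the degree of a map of circles. It is suggested by Morel's computation of the degree in $\A^1$-homotopy theory \cite{morel}, and its third step is an Eckmann--Hilton argument.

\begin{prop}\label{prop-moore}
Assume that $F$ satisfies $(R_d)$, and let $\cP$ be a prime ideal. If $Z(\Pi_d)\in\cP$, then $M(z^d-1)\in\cP$.
\end{prop}
\begin{proof}
We identify $C$ with $\mu_d(F)$. Suppose that $C$ acts on a pair $Z$, and that a closed subscheme $Z_1$ has pairwise disjoint translates $Z_\zeta=\zeta Z_1$. We write $Z^\circ$ for the complement of these translates, and $\overline Z$ for the pair in which they are identified by means of the action. This is a pinching over the quasi-affine base $Z/C$, so it is compatible with restriction to $C$-stable open and closed subschemes. We use two such pairs.

The first is $Y=Y(z^d-1)$, with $C$ acting on $z$ and $Y_\zeta=\{x=0,z=\zeta\}$. Then $\overline Y=M(z^d-1)$. The open set $Y^\circ\cup Y_1$ is elementary, since it is a plane with coordinates $x$ and $(z-1)/x$.

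The second is $P=Z(\Delta_d)\setminus Z(Cv)$, where $v$ is a vertex of $\partial$. The $d$ open arcs of $\partial\setminus Cv$ define the closed subschemes $P_\zeta$, and $P^\circ=Z(\Delta_d)\setminus Z(\partial)$. The complex $\Delta_d$ and the complement of one open arc in $\partial$ are contractible, so that $P^\circ\cup P_1\in\cN$.

\textit{Step 1: $\overline P\in\cP$.} The map $\Delta_d\to\Pi_d$ induces a finite bijective morphism $\overline P\to Z(\Pi_d)\setminus Z(v)$. By our choice of triangulation, it maps each of $P_1$ and $P^\circ$ isomorphically onto its image. Lemma \ref{lemm-moves}(1) shows that $\overline P\equiv Z(\Pi_d)$.

\textit{Step 2: $\overline{Y^\circ\times P}\in\cP$.} Let $SL_2$ act on an affine scheme $S$, and assume that $C$ acts on $S$ in such a way that each $\zeta$ acts as some $\gamma_\zeta\in SL_2(F)$, with $\gamma_1=1$. Since $SL_2(F)$ is generated by elementary matrices, we can choose $\gamma_\zeta(t)\in SL_2(F[t])$ with $\gamma_\zeta(0)=1$ and $\gamma_\zeta(1)=\gamma_\zeta$, and with $\gamma_1(t)=1$. In $S\times P\times\A^1$, identify $(a,b,t)$ with $(\gamma_\zeta(t)a,\zeta b,t)$ for $b\in P_1$. This is a pinching over $\overline P\times\A^1$. By Lemma \ref{lemm-moves}(2) we get $\overline{S\times P}\equiv S\times\overline P$, so that $\overline{S\times P}\in\cP$.

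Let $c^2$ be a generator of $C$, with $c\in F$. We let it act on the variety $Q$ of idempotents of rank one through conjugation by $\mathrm{diag}(c,c^{-1})$. The projectors onto the first axis form a closed line $\Lambda$, on which $C$ acts with weight $1$. The complement is a plane with weights $1$ and $-1$. The previous paragraph applies to $Q$ and to this plane, so that $\overline{\Lambda\times P}\in\cP$. It remains to note that $Y^\circ=\Sigma\times\Lambda$.

\textit{Step 3: $\overline{Y\times P^\circ}\in\cP$.} Let $T$ be the complement in $Y\times P$ of all $Y_\zeta\times P_{\zeta'}$ with $\zeta\neq\zeta'$. The reduced closed subschemes
$$T_\zeta=T\cap\big((Y_\zeta\times P)\cup(Y\times P_\zeta)\big)$$
are pairwise disjoint, and the diagonal action permutes them. The pair $\overline T$ contains the two closed subschemes $Y_1\times(P^\circ\cup P_1)$ and $(Y^\circ\cup Y_1)\times P_1$, which lie in $\cN$. Their complements are $\overline{Y^\circ\times P}$ and $\overline{Y\times P^\circ}$, so the claim follows from Step 2.

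\textit{Step 4: removing the rotation.} The pair $\overline{Y\times Z(\Delta_d)}$ lies in $\cN$, because its pieces $Y_1\times Z(\Delta_d)$ and $Y^\circ\times Z(\Delta_d)$ do. By Step 3, its closed subscheme $\overline{Y\times Z(\partial)}$ lies in $\cP$.

Number the vertices of $\partial$ cyclically by $\Z/n$, so that $\zeta^{-1}$ acts by $i\mapsto i+m_\zeta$ with $0\leq m_\zeta<n$. Let $A'$ be the complex on $\Z/n\times\{0,\ldots,n\}$ whose maximal simplices are the sets $\{i,i+1\}\times\{j,j+1\}$. It collapses onto the annulus $A$ formed by the triangles
$$\{(i,j),(i+1,j),(i,j+1)\},\qquad\{(i+1,j),(i,j+1),(i+1,j+1)\}.$$
The formula $\phi_\zeta(i,j)=(i+\min(j,m_\zeta),j)$ defines a simplicial embedding $A\to A'$. We pinch $Y\times Z(A)$ along the morphisms
$$w\times\phi_\zeta:Y_\zeta\times Z(A)\to\A^1\times Z(A').$$
The circles $j=0$ and $j=n$ define two closed subschemes of the result, namely $\overline Y\times Z(\partial)$ and $\overline{Y\times Z(\partial)}$. In both cases the complement consists of the pieces $\A^1\times(Z(A')\setminus Z(\partial))$ and $Y^\circ\times(Z(A)\setminus Z(\partial))$, which lie in $\cN$ by Lemma \ref{lemm-acyclic}. Hence $\overline Y\times Z(\partial)\in\cP$. Removing an open edge from $\partial$ leaves a contractible complex, so that $Z(\partial)\equiv\Sigma^2\notin\cP$. We conclude that $\overline Y\in\cP$.
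\end{proof}

Let $E/F$ be a finite Galois extension with group $\Gamma$, and let $\Gamma$ act admissibly on $\Delta$. We define the twisted pair
$$Z_E(\Delta)=(Z(\Delta)\times\Spec E)/\Gamma.$$
An orbit of simplices with $j$ vertices contributes a stratum $\Spec L\times\Sigma^j$, where $L\subset E$ is the fixed field of a stabilizer.

\begin{theorem}\label{thm-twist}
If $F$ satisfies $(R_{|\Gamma|})$ and $\Delta$ is acyclic, then $Z_E(\Delta)$ lies in every prime ideal.
\end{theorem}
\begin{proof}
We use induction on $|\Gamma|$, for all base fields. Suppose that a prime ideal $\cP$ does not contain $Z=Z_E(\Delta)$. Let $F\subsetneq L\subset E$. By the induction hypothesis over $L$ and Lemmas \ref{lemm-nil} and \ref{lemm-res}, the product of $\Spec L$ with a power of $Z\times\A^1\times(\one\sqcup\Sigma)$ lies in $\cN$. So $\Spec L\in\cP$.

It follows that all strata outside $Z(\Delta^\Gamma)$ lie in $\cP$, and therefore $Z(\Delta^\Gamma)\notin\cP$. By Lemma \ref{lemm-M} and Proposition \ref{prop-moore}, we also have $Z(\Pi_{[L:F]})\notin\cP$. Let $\Delta'$ be the join of $\Delta^\Gamma$ and all the complexes $\Pi_{[L:F]}$. As $\cP$ is prime, $Z(\Delta')\notin\cP$.

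Now let $r$ be a prime number. If $\Gamma$ is an $r$-group, then $\Delta^\Gamma$ is $\FF_r$-acyclic by Smith theory. If not, then the fixed field $L$ of a Sylow $r$-subgroup differs from $F$, and $\Pi_{[L:F]}$ is $\FF_r$-acyclic. In either case the join $\Delta'$ is $\FF_r$-acyclic. So $\Delta'$ is acyclic, which contradicts Lemma \ref{lemm-acyclic}.
\end{proof}

\section{$G$-pairs}\label{sec-G}
{\it In this section, $G$ is a finite group whose order is not a prime power, and $F$ satisfies $(R_{|G|})$.}

\begin{definition}
A {\em $G$-pair} is an affine pair with an action of $G$. We denote by $\cJ$ the class of affine pairs $A$ such that $A_\redu\cong(\Omega^G)_\redu$ for some $G$-pair $\Omega$ whose underlying pair lies in $\cN$. We then say that $\Omega$ {\em realizes} $A$.
\end{definition}

The class $\cJ$ contains the affine pairs in $\cN$. It is stable under disjoint unions and under products with arbitrary affine pairs.

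\begin{lemma}\label{lemm-J}
\begin{enumerate}
\item If $A\times\A^1\in\cJ$, then $A\in\cJ$.
\item If a $G$-pair $\Omega$ lies in every prime ideal, then a positive power of $\Omega^G$ lies in $\cJ$.
\item There is an integer $N\geq1$ such that $(\A^1\sqcup\Sigma)^N\in\cJ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Omega$ realize $A\times\A^1$. Choose a defining map $\sigma:\Omega\to V$ and an invariant function $t$ that extends the coordinate on $\A^1$. The fixed locus of
$$\Omega'=\{t=\langle\sigma,w\rangle\}\subset\Omega\times V^*$$
is $A$, up to nilpotents. Applying \eqref{eq-red} twice, we get
$$\Omega'\sim(\Omega\times V^*\times\A^1,\ g+\nu t-\nu\langle\sigma,w\rangle)\sim(\{\nu\sigma=0\},\ g+\nu t),$$
where the last scheme lies in $\Omega\times\A^1$. Its closed part $\{\nu=0\}$ is $\Omega$. The complement is $\Omega^G\times\Gm$, whose reduction is elementary in the variable $t$. So $\Omega'\in\cN$.

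(2) The Sylow subgroups of $G$ are proper, and their indices have no common factor. Hence there are finite $G$-sets $S_+$ and $S_-$ without fixed points such that $|S_+|=|S_-|+1$. The $G$-pair $B=\one\sqcup S_-\sqcup(S_+\times\Sigma)$ has fixed locus $\one$, and its underlying pair is a disjoint union of copies of $\one\sqcup\Sigma$. By Lemma \ref{lemm-nil}, a power of $\Omega\times\A^1\times B$ lies in $\cN$. Now apply (1).

(3) Let $H\subset G$ be a subgroup of prime order $r$. We identify it with $\mu_r(F)$ and let it act on $M=M(z^r-1)$ through the variable $z$. The reduced fixed locus is the disjoint union of the pinched line and the curve $\{z=0,xw=-1\}$, that is, $\A^1\sqcup\Sigma$. The scheme of $H$-equivariant maps $G\to M$ is a $G$-pair $\Omega_r$ with underlying pair $M^{[G:H]}$. Its fixed locus is $M^H$, with the potential multiplied by $[G:H]$. Up to nilpotents, this is again isomorphic to $\A^1\sqcup\Sigma$.

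Let $r'\neq r$ be another prime divisor of $|G|$. The join $\Pi_r*\Pi_{r'}$ is acyclic, so that every prime ideal contains $Z(\Pi_r)$ or $Z(\Pi_{r'})$. By Proposition \ref{prop-moore}, it contains $\Omega_r\times\Omega_{r'}$, and we apply (2).
\end{proof}

\begin{prop}\label{prop-J}
If two members of a principal triple $(Z_0,Z,U)$ lie in $\cJ$, then so does the third.
\end{prop}
\begin{proof}
Write $Z_0=\{u=0\}$.

\textit{Step 1: if $Z_0,Z\in\cJ$, then $U\in\cJ$.} Let $\Omega_0$ and $\Omega$ realize $Z_0$ and $Z$. Gluing $\Omega_0^G$ to $\Omega$ along $(Z_0)_\redu$ changes $\Omega$ only by nilpotents. So we may assume that $\Omega_0^G$ is a closed subscheme of $\Omega$. Choose a defining map $\sigma:\Omega_0\to V$, and put
$$T=\{\sigma=xv\}\subset\Omega_0\times I\times V.$$
The part $\{x=0\}$ of $T$ is $\Omega_0^G\times V$. Along it we glue $T$ to $\Omega\times V$. The resulting $G$-pair $\Omega_1$ lies in $\cN$, by the triple $(\Omega\times V,\Omega_1,\Omega_0\times\Sigma)$. Its fixed set is the union of $Z$ and $Z_0\times I$.

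Choose an invariant function $\tilde u$ on $\Omega$ that vanishes on $\Omega_0^G$ and restricts to a positive power of $u$ on $Z_\redu$. Pull it back to $\Omega\times V$ and extend it by zero to $\Omega_1$. Let $\sigma_1:\Omega_1\to V_1$ be a defining map. The common zero set of $\tilde u$ and $\sigma_1$ is $Z_0\times I$, so its complement lies in $\cN$. This complement is equivalent to the $G$-pair
$$\{\tilde ub+\langle\sigma_1,w\rangle=1\}\subset\Omega_1\times\A^1\times V_1^*,$$
which realizes $U$.

\textit{Step 2: if $A\times\Sigma\in\cJ$, then $A\in\cJ$.} The pair $A\times(\A^1\sqcup\Sigma)^N$ lies in $\cJ$. It is the disjoint union of $A\times\A^N$ and of products that have $A\times\Sigma$ as a factor. By Step 1 we can remove these, and we conclude by Lemma \ref{lemm-J}(1).

\textit{Step 3: if $U\in\cN$, then $Z\in\cJ$ if and only if $Z_0\in\cJ$.} If $\Omega_0$ realizes $Z_0$, we glue $Z$, with the trivial action, to $\Omega_0$ along $(Z_0)_\redu$. The result realizes $Z$. For the converse, put $Z'=\{xu=0\}\subset Z\times I$. The second triple in \eqref{eq-cone} is principal. So Steps 1 and 2 show, without any assumption on $U$, that
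\begin{equation}\label{eq-rot}
Z,Z'\in\cJ\quad\Longrightarrow\quad Z_0\in\cJ.
\end{equation}
If $U\in\cN$, then $Z'\in\cN$ by the first triple in \eqref{eq-cone}, and \eqref{eq-rot} applies.

\textit{Step 4: the case where $U\in\cJ$.} The pair $(Z\times\A^2,g+x(1-ub))$ has the closed subschemes $\{ub=1\}=U\times\A^1$ and $\{xu=0\}=Z'\times\A^1$. Their complements are elementary, in the variables $x$ and $b$ respectively. By Step 3 and Lemma \ref{lemm-J}(1), we get $Z'\in\cJ$. Hence $Z\in\cJ$ implies $Z_0\in\cJ$, by \eqref{eq-rot}. If instead $Z_0\in\cJ$, we apply the implication just proved to the principal triple $(Z,Z',Z_0\times\Sigma)$, and we find that $Z\in\cJ$.
\end{proof}

The isomorphism classes of affine pairs form a semiring under $\sqcup$ and $\times$. Let $\cR$ be its quotient in which $[A]=[A']$ if $A\sqcup B\cong A'\sqcup B'$ for some $B,B'\in\cJ$. We put $\LL=[\A^1]$.

\begin{cor}\label{cor-ring}
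The semiring $\cR$ is a ring, with $[\Sigma]=-1$ and $(\LL-1)^N=0$. We have $[A]=0$ if and only if $A\in\cJ$. For every principal triple, $[Z]=[Z_0]+[U]$.
\end{cor}
\begin{proof}
Write $(\A^1\sqcup\Sigma)^N=\A^N\sqcup B$. The pair $\A^N\sqcup(\A^N\times\Sigma)\sqcup(B\times I)$ has the principal closed subscheme $\A^N\sqcup B$, with complement $(\A^N\sqcup B)\times\Sigma$. So it lies in $\cJ$. Removing $B\times I$ and cancelling $\A^N$, we get $\one\sqcup\Sigma\in\cJ$. This proves the first assertion. The second follows from Proposition \ref{prop-J}. For the third, note that $Z\sqcup(Z_0\times\Sigma)\sqcup(U\times\Sigma)$ has the principal closed subscheme $Z_0\times(\one\sqcup\Sigma)$, with complement $U\times(\one\sqcup\Sigma)$.
\end{proof}

We now pass from $G$-pairs to actions on affine spaces. We use Asanuma's theorem \cite[Corollary 3.5]{asanuma}: if a flat algebra of finite type over a regular ring has polynomial rings of a fixed dimension as its fibers, then some polynomial ring over it is the symmetric algebra of a finitely generated projective module. If the base is a polynomial ring over $F$, this module is free by the Quillen--Suslin theorem.

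\begin{definition}
A $G$-scheme is {\em standard} if it is the zero scheme of $j\geq0$ invariant polynomials on a representation $W$, and it is isomorphic as a scheme to $\A^{\dim W-j}_F$.
\end{definition}

\begin{prop}\label{prop-real}
Let $X$ be a standard $G$-scheme, and let $g:X^G\to\A^1$ be a smooth morphism such that $[X^G,g]=0$ in $\cR$. Then there is a standard $G$-scheme whose fixed locus is isomorphic to $g^{-1}(0)\times\A^m$ for some $m$.
\end{prop}
\begin{proof}
Put $A=(X^G,g)$; this is a smooth scheme. Let $\Omega$ realize $A$. Since $g$ is smooth, the nilpotent immersion $A\to\Omega^G$ has a retraction $\rho$ that preserves the potentials. It is finite, and $\Omega\cup_\rho A\in\cN$ by Lemma \ref{lemm-moves}(1). The ring of $\Omega\cup_\rho A$ is a subring of $\cO(\Omega)$ that contains $\mathfrak a$, with quotient $\cO(A)$. By \eqref{eq-ideal} its fixed scheme is $A$. So we may assume that $\Omega^G=A$ as schemes.

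Next we embed $\Omega$ in a standard $G$-scheme with the same fixed locus. Write $X=\{h_1=\cdots=h_j=0\}\subset W$. Extend the inclusion $A\to W^G$ to an invariant morphism $t:\Omega\to W^G$. By \eqref{eq-ideal}, there is a defining map $\sigma:\Omega\to V\neq0$ such that $(t,\sigma)$ is a closed immersion. The functions $h_i\circ t$ are invariant and lie in $\mathfrak a$. By averaging, we can write them as $\langle\sigma,\sigma_i\rangle$ with $\sigma_i:\Omega\to V^*$ equivariant. Then $(t,\sigma,\sigma_1,\ldots,\sigma_j)$ embeds $\Omega$ in
$$S=\{h_i=\langle v,v_i\rangle\text{ for }i=1,\ldots,j\}\subset W\times V\times(V^*)^j,$$
and $S^G=A$. The projection $S\to V$ is smooth, and all its fibers are affine spaces of the same dimension. Indeed, away from $v=0$ we can solve for one coordinate of each $v_i$. The fiber at $v=0$ is $X\times(V^*)^j$, and the $dh_i$ are independent along $X$. By Asanuma's theorem, the product of $S$ with a large power of $V$ is an affine space. Replacing $S$ by this product, we may assume that $S$ is standard.

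Extend the potential of $\Omega$ to an invariant function $\tilde g$ on $S$, and let $\tau:S\to V_1$ be a defining map. Choose a representation $W_1$ and an equivariant morphism $f:S\times V_1^*\to W_1$ whose components generate the square of the ideal of $\Omega\times\{0\}$. On the affine space $S'=S\times V_1^*\times W_1^*$, consider the invariant polynomial
$$h=\tilde g+\langle\tau,w\rangle+\langle f,y\rangle.$$
By \eqref{eq-red}, the pair $(S',h)$ is equivalent to a nilpotent thickening of $\Omega$, so it lies in $\cN$. At a critical point of $h$ we would have $f=0$, hence $w=0$ and $df=0$, and therefore $\tau=0$ and $d\tilde g=0$. This is impossible, because $g$ is smooth on $A=\{\tau=0\}$.

By Theorem \ref{thm-coord}, if $V_2$ is a sufficiently large representation with $V_2^G=0$, then $h+\langle u,u'\rangle$ is a coordinate on $S'\times V_2\times V_2^*\times V_2$. Here $(u,u')\in V_2\times V_2^*$, and the last factor provides the unused variables. The zero scheme of this coordinate is standard, and its fixed locus is $g^{-1}(0)\times(W_1^*)^G$.
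\end{proof}

\section{The fixed point property}
\subsection{The case where $G\times\Gamma$ is an Oliver group}
\begin{theorem}\label{thm-crit}
Let $G$ be a finite group whose order is not a prime power, and let $E/F$ be a finite Galois extension with group $\Gamma$. Assume that $F$ satisfies $(R_{|G|\cdot|\Gamma|})$ and that $G\times\Gamma$ is an Oliver group. Then $G$ acts on some affine space $\A^n_F$ without $F$-rational fixed point.
\end{theorem}
\begin{proof}
Let $L_1,\ldots,L_r$ represent the $F$-isomorphism classes of the fields $L$ with $F\subsetneq L\subset E$. We call a scheme {\em auxiliary} if it has no $F$-point, but has an $L_i$-point for every $i$.

\textit{Step 1: the ring $\cR$.} Let $\Delta$ be a complex for $G\times\Gamma$ as in Theorem \ref{thm-oliver}. Then $Z_E(\Delta)$ is a $G$-pair. Since the action is admissible, its reduced fixed locus is $Z_E(\Delta^G)$. By Theorem \ref{thm-twist} and Lemma \ref{lemm-J}(2), the class of $Z_E(\Delta^G)$ is nilpotent in $\cR$.

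We compute this class by removing one orbit of maximal simplices at a time. The corresponding triple is principal: the equation is the sum of the monomials attached to the simplices of the orbit. The empty simplex contributes $1$. Every other orbit contributes $\pm[\Spec L_i]$ for some $i$, because $G\times\Gamma$ has no fixed point. Hence the classes $[\Spec L_i]$ generate the unit ideal. It follows that every element of $\cR$ is the class of an affine pair whose underlying scheme maps to $\bigsqcup_i\Spec L_i$, and thus to every auxiliary scheme.

\textit{Step 2: a standard $G$-scheme with fixed locus $\A^a\sqcup Y$, where $a\geq2$ and $Y$ is auxiliary.} Let $\varphi$ be the product of the minimal polynomials of generators of the $L_i$. It is separable and has no root in $F$. On $\A^{N+2}$, with the trivial action, put
$$\mu=xu_1\cdots u_Nw,\qquad g=x\,\varphi(\mu).$$
We have $\partial_xg=\varphi(\mu)+\mu\varphi'(\mu)$ and $w\,\partial_wg=x\mu\varphi'(\mu)$. These functions have no common zero, so $g$ is smooth. The closed part $\{u_1\cdots u_N=0\}$ is elementary, and its complement is isomorphic to $\Gm^N\times(\A^2,x\varphi(xw))$. Thus $[\A^{N+2},g]$ is a multiple of $(\LL-1)^N=0$. The zero fiber of $g$ is the disjoint union of $\A^{N+1}$ and the auxiliary scheme $\{\varphi(\mu)=0\}$. Now apply Proposition \ref{prop-real}.

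\textit{Step 3: cutting down the other component.} Let $X$ be standard, with $X^G=A\sqcup Y$ and $Y$ auxiliary. Let $g:A\to\A^1$ be any smooth morphism. We claim that there is a standard $G$-scheme with fixed locus $(g^{-1}(0)\times\A^m)\sqcup Y'$, where $Y'$ is auxiliary.

By Step 1, there are an integer $n_0$ and, for $0\leq j<N$, closed subschemes $Z_j\subset Y\times\A^{n_0}$ with potentials such that $[Z_j]=-(\LL-1)^j[A,g]$. Let $Z$ be the disjoint union of $\binom{n+1}{j}$ copies of $Z_j$ for each $j$. By the binomial formula,
$$[Z]=-\LL^{n+1}[A,g].$$
If $n$ is large, the total number of copies is at most $2^{n-n_0}$. We can then place them over distinct rational points of $\A^{n-n_0}$, and write $Z=\{f_1=\cdots=f_c=0\}\subset Y\times\A^n$. Extend the potential of $Z$ to a function $g_Z$, and put
$$g'=g_Z+\sum y_if_i+x+x^2y\qquad\text{on }Y\times\A^{n+c+2}.$$
Because of the last two terms, $g'$ is smooth and its zero fiber is auxiliary. By Corollary \ref{cor-ring}, a term $yf$ in a potential has the effect of restricting to $\{f=0\}$ and multiplying the class by $\LL$. So the class of $g'$ is $\LL^{c+1}[Z]=-\LL^{n+c+2}[A,g]$. Together, $g$ and $g'$ define a smooth function of class zero on the fixed locus of $X\times\A^{n+c+2}$. Proposition \ref{prop-real} proves the claim.

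\textit{Step 4: conclusion.} We apply Step 3 to the action of Step 2, with $g=x_1+x_1^2x_2-1$ on $\A^a$. This replaces $\A^a$ by the product of $\Gm$ and an affine space. We apply Step 3 once more, taking for $g$ the coordinate on $\Gm$. Now $g^{-1}(0)$ is empty, so the whole fixed locus is auxiliary.
\end{proof}

For a prime $\ell$, we denote by $O^\ell(G)$ the smallest normal subgroup of $G$ whose index is a power of $\ell$.

\begin{lemma}\label{lemm-group}
Let $G$ and $\Gamma$ be finite groups such that $G\times\Gamma$ is not an Oliver group. Then there are primes $r$ and $\ell$ such that $O^\ell(G)\times O^\ell(\Gamma)$ has a normal Sylow $r$-subgroup with cyclic quotient. If, moreover, every prime divisor of $|G|$ other than $r$ divides $|\Gamma|$, then $O^\ell(G)$ is an $r$-group.
\end{lemma}
\begin{proof}
For suitable $r$ and $\ell$, some normal subgroup of $\ell$-power index has a normal Sylow $r$-subgroup with cyclic quotient. It contains $O^\ell(G)\times O^\ell(\Gamma)$, and the property passes to subgroups. Under the additional assumption, a prime $r'\neq r,\ell$ dividing $|G|$ would give a subgroup $(\Z/r')^2$ of the cyclic quotient. So there is no such prime, and the quotient of $O^\ell(G)$ by its Sylow $r$-subgroup is an $\ell$-group. But $O^\ell(G)$ has no non-trivial quotient of $\ell$-power order.
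\end{proof}

\subsection{The case where $F$ is finite}
\begin{theorem}\label{thm-finite}
Let $F$ be a finite field, and let $G$ be a finite group of order invertible in $F$. Then $G$ has the fixed point property over $F$ if and only if it has a normal subgroup $H$ such that $|H|$ and $[G:H]$ are prime powers.
\end{theorem}
\begin{proof}
Let $G$ act on $X=\A^n_F$. Suppose that $H$ is an $r$-group and $G/H$ is an $\ell$-group, with $r$ and $\ell$ invertible in $F$. By Smith theory \cite[7.5]{serre}, the smooth variety $X^H$ geometrically has the $\FF_r$-cohomology of a point. Poincar\'e duality and the trace formula show that it has $|F|^{\dim X^H}$ rational points. This number is prime to $\ell$, so $G/H$ fixes one of them.

Conversely, suppose that $G$ has the fixed point property. We may assume that $|G|$ is not a prime power and, by Lemma \ref{lemm-weil}, that $F$ satisfies $(R_{|G|^2})$. The field $F$ has a cyclic Galois group $\Gamma$ of order $|G|$. By Theorem \ref{thm-crit}, $G\times\Gamma$ is not an Oliver group, and Lemma \ref{lemm-group} provides $H$.
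\end{proof}

\subsection{The case where $F$ is a henselian discretely valued field}
Let $K$ be a henselian discretely valued field of characteristic zero, with residue field $k$. If $k$ is algebraically closed, every $K$-variety $X$ has a {\em rational volume} $s(X)\in\Z$, which vanishes if $X(K)$ is empty \cite[3.13]{EN}. We use two of its properties. If an $\ell$-group $P$ acts on an affine $K$-variety $X$, and $\ell$ is invertible in $k$, then
\begin{equation}\label{eq-EN}
s(X)\equiv s(X^P)\mod\ell
\end{equation}
by \cite[5.17]{EN}. If $k$ has characteristic zero and $X=\A^n_K$, then $s(X^P)=1$ by \cite[6.3]{EN}.

\begin{theorem}\label{thm-main}
Let $K$ be a henselian discretely valued field of characteristic zero with residue field $k$, and let $G$ be a finite group.
\begin{enumerate}
\item Assume that $k$ is algebraically closed of characteristic zero. Then $G$ has the fixed point property over $K$ if and only if it has a normal subgroup $H$ such that $|H|$ and $[G:H]$ are prime powers.
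\item Assume that $k$ is algebraically closed of characteristic $p>0$. If $G$ has the fixed point property over $K$, then it has a normal $p$-subgroup of prime power index. If $p$ does not divide $|G|$, then $G$ has the fixed point property over $K$ if and only if $|G|$ is a prime power.
\item Assume that $k$ is finite, with $q$ elements. If $G$ has the fixed point property over $K$, then $|G|$ is a prime power. The converse holds if every prime divisor of $|G|$ divides $q-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The existence of fixed points in (2) and (3) is \cite[5.18]{EN}. In (1), let $G$ act on $X=\A^n_K$, and let $G/H$ be an $\ell$-group. We have $s(X^H)=1$. Applying \eqref{eq-EN} to the action of $G/H$ on $X^H$, we get $s(X^G)\equiv1\bmod\ell$. So $X^G(K)$ is non-empty.

Now suppose that $G$ has the fixed point property. We may assume that $|G|$ is not a prime power. In each case we choose a group $\Gamma$, and use Lemma \ref{lemm-weil} to replace $K$ by a finite extension that satisfies $(R_{|G|\cdot|\Gamma|})$. We then check that $\Gamma$ is a Galois group over this new field $K$. By Theorem \ref{thm-crit}, it follows that $G\times\Gamma$ is not an Oliver group. We denote by $\pi$ a uniformizer of $K$.

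(1) Take $\Gamma$ cyclic of order $|G|$. It is the Galois group of $K(\pi^{1/|G|})$, and Lemma \ref{lemm-group} provides $H$.

(2) Choose an integer $m\geq3$ that is prime to $p$ and divisible by all other prime divisors of $|G|$. Take $\Gamma=\FF_p^m\rtimes\Z/m$, where $\Z/m$ permutes the coordinates cyclically. Since $K$ contains the $p^m$-th roots of unity, its absolute ramification index $e$ is at least $2$. Put $K'=K(\varpi)$ with $\varpi^m=\pi$. The valuation ring of $K'$, taken modulo $p$, is $k[\varpi]/(\varpi^{me})$.

Suppose that $\prod_{\zeta^m=1}(1+\zeta\varpi)^{n_\zeta}$ is a $p$-th power in $K'$. Its logarithmic derivative then vanishes in $k[\varpi]/(\varpi^m)$. This means that $\sum_\zeta n_\zeta\zeta^j=0$ in $k$ for $1\leq j\leq m$, so that $p$ divides every $n_\zeta$. By Kummer theory, adjoining to $K'$ the $p$-th roots of the elements $1+\zeta\varpi$ gives a Galois extension of $K$ with group $\Gamma$.

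For every prime $\ell$, the group $O^\ell(\Gamma)$ contains the vectors of $\FF_p^m$ with coordinate sum zero. These form a non-cyclic $p$-group. So $r=p$ in Lemma \ref{lemm-group}, and $O^\ell(G)$ is a $p$-group for some $\ell$.

(3) Let $m$ be a product of three distinct primes that are invertible in $k$, and take $\Gamma=(\Z/m)^2$. It is the Galois group of the compositum of $K(\pi^{1/m})$ and the unramified extension of degree $m$. Each group $O^\ell(\Gamma)$ has non-cyclic Sylow subgroups for at least two primes. This contradicts Lemma \ref{lemm-group}.
\end{proof}

Esnault and Nicaise ask in \cite[6.4]{EN} whether the equality $s((\A^n_K)^P)=1$ for $\ell$-groups $P$ persists in mixed characteristic. It does not.

\begin{cor}
Assume that $k$ is algebraically closed of characteristic $p>0$, and let $\ell$ and $r$ be distinct primes different from $p$. Then $P=\Z/\ell$ acts on some $X=\A^n_K$ in such a way that $r$ divides $s(X^P)$.
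\end{cor}
\begin{proof}
By Theorem \ref{thm-main}(2), the group $G=P\times\Z/r$ has an action with $s(X^G)=0$. Apply \eqref{eq-EN} to the action of $\Z/r$ on $X^P$.
\end{proof}

\subsection{The case where $F$ is a field of iterated Laurent series}
\begin{theorem}\label{thm-higher}
Let $K_0$ be an algebraically closed field of characteristic zero, and put $K_m=K_{m-1}((t_m))$. If $m\geq2$, a finite group has the fixed point property over $K_m$ if and only if its order is a prime power.
\end{theorem}
\begin{proof}
The group $(\Z/30)^2$ is a Galois group over $K_m$, so the condition is necessary, as in Theorem \ref{thm-main}(3).

For the converse we iterate the argument of \cite{EN}. The motivic Serre invariant \cite[3.11]{EN} is a ring morphism $S$ from the Grothendieck ring of $K_m$-varieties to that of $K_{m-1}$-varieties modulo $[\A^1]-1$. It sends $[\A^1]$ to $1$, and a smooth proper variety to the special fiber of a weak N\'eron model. Let $s_0$ be the Euler characteristic, and put $s_m=s_{m-1}\circ S$. We prove by induction on $m$ that $s_m$ vanishes on varieties without rational points, and that $s_m(X)\equiv s_m(X^P)\bmod\ell$ for every action of an $\ell$-group $P$ whose orbits lie in affine open sets. For $m=0$ the congruence is \cite[5.4]{EN}.

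If a smooth $K_m$-variety has no rational point, then neither does a smooth compactification, by the implicit function theorem. By induction on the dimension, it suffices to prove the vanishing for smooth proper varieties. For these, Hensel's lemma shows that the special fiber of a weak N\'eron model has no rational point. By equivariant resolution of singularities, the congruence also reduces to the smooth and proper case. There we have a weak N\'eron $P$-model whose fixed locus is a weak N\'eron model of $X^P$ \cite[4.5 and 4.6]{EN}, and we apply the induction hypothesis to its special fiber. Since $s_m(\A^n)=1$, the theorem follows.
\end{proof}

\section{The remaining cases}\label{sec-open}
In mixed characteristic, Theorem \ref{thm-main}(2) gives only a necessary condition when $p$ divides $|G|$. We have not been able to decide whether it is sufficient, even for $G=\Z/p$. The congruence \eqref{eq-EN} is of no use there, because it fails for $\ell=p$ \cite[5.20]{EN}.

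\begin{question}
Let $K$ be as in Theorem \ref{thm-main}(2). Does every finite group with a normal $p$-subgroup of prime power index have the fixed point property over $K$?
\end{question}

Our construction uses two different prime divisors of $|G|$, in Lemma \ref{lemm-J}. For this reason it does not address the $\ell$-groups that are not covered by \cite{EN}, such as those with $\ell\nmid q-1$ in Theorem \ref{thm-main}(3), or $\ell$-groups over henselian fields of positive characteristic. We have also made no attempt to bound the dimension of the affine spaces in Theorem \ref{thm-crit}.

\begin{thebibliography}{99}
\bibitem{asanuma} T.~Asanuma, {\em Polynomial fibre rings of algebras over noetherian rings}, Invent. Math. 87 (1987), 101--127.
\bibitem{ADWW} A.~Asok, A.~Dubouloz, M.~Wendt and T.~Wittich, {\em On biregular cancellation: reconsidering the theorem economy}, arXiv:2612.13509.
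\bibitem{balmer} P.~Balmer, {\em The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. 588 (2005), 149--168.
\bibitem{broughton} S.~A.~Broughton, {\em Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988), 217--241.
\bibitem{bultot} E.~Bultot, {\em Motivic integration and logarithmic geometry}, arXiv:1505.05688.
\bibitem{CL} R.~Cluckers and F.~Loeser, {\em Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. 171 (2010), 1011--1065.
\bibitem{EN} H.~Esnault and J.~Nicaise, {\em Finite group actions, rational fixed points and weak N\'eron models}, Pure Appl. Math. Q. 7 (2011), 1209--1240; arXiv:1009.1281.
\bibitem{ferrand} D.~Ferrand, {\em Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585.
\bibitem{haution} O.~Haution, {\em On rational fixed points of finite group actions on the affine space}, Trans. Amer. Math. Soc. 369 (2017), 8277--8290; arXiv:1507.04582.
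\bibitem{illman} S.~Illman, {\em Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978), 199--220.
\bibitem{jouanolou} J.-P.~Jouanolou, {\em Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973, 293--316.
\bibitem{morel} F.~Morel, {\em $\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem{oliver} R.~Oliver, {\em Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. 50 (1975), 155--177.
\bibitem{PR} T.~Petrie and J.~D.~Randall, {\em Finite-order algebraic automorphisms of affine varieties}, Comment. Math. Helv. 61 (1986), 203--221.
\bibitem{serre} J.-P.~Serre, {\em How to use finite fields for problems concerning infinite fields}, Contemp. Math. 487 (2009), 183--193; arXiv:0903.0517.
\bibitem{thomason} R.~W.~Thomason, {\em The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.
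\bibitem{whitehead} J.~H.~C.~Whitehead, {\em Simplicial spaces, nuclei and $m$-groups}, Proc. London Math. Soc. 45 (1939), 243--327.
\end{thebibliography}
\end{document}
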